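\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rsat}{rsat}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\col}{col}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\eu}{\mathrm e}
\title{The asymptotics of the $t$-colored rainbow\\
saturation number of every clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $s\ge3$ and $t\ge\binom s2$ we prove that
\[
\rsat_t(n,K_s)\sim
\frac{t\,n\log n}
{\min\{(t-s+2)\log(t-s+2),\ (t-1)\log(t-1)-(2s-5)\log(2s-5)\}},
\]
with a relative error that is a negative power of $\log n$. This solves a
problem of Kor\'andi, who settled the case $s=3$. For $s\ge4$ his lower
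bound is sharp exactly when $t$ is at least a threshold
$(4/\eu+o(1))s^2$. We also determine the asymptotics of $\rsat_t(n,H)$ for
almost every graph $H$, of the saturation number for cliques with a
prescribed number of colors in the whole superlinear range, and of
$\rsat_t(n,K_s)$ for growing $t\le n^{o(1)}$.
\end{abstract}

\section{Introduction}

A \emph{$t$-colored graph} is a graph whose edges have colors from
$[t]=\{1,\dots,t\}$; the coloring need not be proper. Let $\cF$ be a family
of $t$-colored graphs. A $t$-colored graph is \emph{$\cF$-saturated} if it
contains no member of $\cF$, but adding any missing edge in any color of
$[t]$ creates one. Let $\sat_t(n,\cF)$ be the least number of edges of such
a graph on $n$ vertices. When $\cF$ consists of the \emph{rainbow} copies of
$H$, those in which all edges have different colors, we write
$\rsat_t(n,H)$. Logarithms are natural.

\subsection*{Previous results}

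Barrus, Ferrara, Vandenbussche and Wenger \cite{BFVW} introduced $\rsat_t$
and conjectured that $\rsat_t(n,K_s)=\Theta(n\log n)$ for $s\ge3$ and
$t\ge\binom s2$. This was proved independently by Gir\~ao, Lewis and
Popielarz \cite{GLP}, by Ferrara et al.\ \cite{F}, and by Kor\'andi
\cite{K}. To our knowledge, the best previous bounds are Kor\'andi's lower
bound
\begin{equation}\label{eq:K}
\rsat_t(n,K_s)\ge\frac{t(1+o(1))}{(t-s+2)\log(t-s+2)}\,n\log n
\end{equation}
and the upper bound $\max\{c_s\,n\log n/\log t,\ 2(s-2)n\}$ of \cite{GLP},
whose constant $c_s$ grows with $s$. Kor\'andi showed that \eqref{eq:K} is
sharp for $s=3$. He wrote that it is probably not sharp for $s>3$, and asked
for the asymptotics for general $s$.

Two more general results give orders of magnitude. If $H$ is connected, every
edge of $H$ lies in a triangle, and $t\ge e(H)$, then
$\rsat_t(n,H)=\Theta(n\log n)$ \cite{GLP}. If $\cC_q(K_s)$ is the family of
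colorings of $K_s$ with exactly $q\le t$ colors, then $\sat_t(n,\cC_q(K_s))$
is $\Theta(n\log n)$ for $\binom{s-1}2+2\le q\le\binom s2$, and $\Theta(n)$
for smaller $q$ \cite{F}. The version with infinitely many colors is a
different problem, with a linear answer for cliques; see \cite{BJLMO,CHLT}.

\subsection*{New results}

Put $\varphi(x)=x\log x$. For integers $r\ge1$ and $t\ge2r+1$, define the
positive number
\[
\kappa(r,t)=\frac1t\min\bigl\{\varphi(t-r),\ \varphi(t-1)-\varphi(2r-1)\bigr\}.
\]

\begin{theorem}\label{thm:main}
For all $s\ge3$ and $t\ge\binom s2$ there is $\delta>0$ such that
\[
\rsat_t(n,K_s)=\frac{n\log n}{\kappa(s-2,t)}
+O\bigl(n(\log n)^{1-\delta}\bigr).
\]
\end{theorem}

The asymptotic formula is new for every $s\ge4$ and every $t\ge\binom s2$.
For $s=3$ the theorem sharpens the error term $o(n\log n)$ of \cite{K}. It
also tells us exactly when \eqref{eq:K} can be improved.

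\begin{corollary}\label{cor:threshold}
For each $s\ge4$ there is an integer $t_0(s)>\binom s2$ such that
\eqref{eq:K} is asymptotically sharp if and only if $t\ge t_0(s)$. We have
$t_0(4)=12$, $t_0(5)=23$, and $t_0(s)=(4/\eu+o(1))s^2$ as $s\to\infty$.
\end{corollary}

For example, $\rsat_6(n,K_4)/(n\log n)$ tends to
$6/(5\log5-3\log3)\approx1.263$, whereas \eqref{eq:K} gives about $1.082$.

Theorem~\ref{thm:main} is a special case of each of the next two theorems.
Let $r(H)$ be the least number of triangles containing an edge of $H$. A
graph is \emph{nonseparable} if it is $K_1$, $K_2$ or $2$-connected. Call $H$
\emph{admissible} if $r(H)\ge1$ and some edge $u_1u_2$ lying in exactly
$r(H)$ triangles has the following property: for every independent set $I$ of
$H$, the graph $H-I$ has a nonseparable subgraph that is not isomorphic to a
subgraph of $H-u_1-u_2$.

\begin{theorem}\label{thm:H}
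Let $r(H)\ge1$ and $t\ge e(H)$.
\begin{enumerate}
\item[(a)] $\rsat_t(n,H)\ge n\log n/\kappa(r(H),t)-O(n\log\log n)$.
\item[(b)] If $H$ is admissible, then for some $\delta>0$,
\[
\rsat_t(n,H)\le\frac{n\log n}{\kappa(r(H),t)}
+O\bigl(n(\log n)^{1-\delta}\bigr).
\]
\item[(c)] Every $K_s$ with $s\ge3$ is admissible. The proportion of
labeled graphs on $h$ vertices that are admissible tends to $1$ as
$h\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:q}
Let $s\ge3$, $\binom{s-1}2+2\le q\le\binom s2$ and $t\ge q$. Put
$r=q-\binom{s-1}2-1$. Then for some $\delta>0$,
\[
\sat_t(n,\cC_q(K_s))=\frac{n\log n}{\kappa(r,t)}
+O\bigl(n(\log n)^{1-\delta}\bigr).
\]
\end{theorem}

Finally, the number of colors may grow with $n$.

\begin{theorem}\label{thm:grow}
Fix $s\ge3$ and let $\binom s2\le t=t(n)\le n^{o(1)}$. Then
$\rsat_t(n,K_s)\sim n\log n/\kappa(s-2,t)$. In particular, if also
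$t\to\infty$, then $\rsat_t(n,K_s)\sim n\log n/\log t$ for every $s$.
\end{theorem}

\subsection*{Method}

As in \cite{K}, a vertex of small degree is described by the word of colors
on its edges to a small set $A$. For two such vertices, saturation forces the
pairs of colors seen at common neighbors to contain a large matching, even
after any one color is removed. The Tutte--Berge formula turns this into
finitely many separation conditions (Section~\ref{sec:tests}). Each condition
gives a lower bound (Section~\ref{sec:lower}), and \eqref{eq:K} is one of
these bounds.

For the upper bound we meet all the conditions at once, each in many
positions (Section~\ref{sec:codes}). We then need a suitable graph on $A$.
The construction in \cite{GLP} uses disjoint copies of $K_{s-2}$. For large
$t$, joining any $(s-2)$-partite graph to an independent set loses a factor
of about $s-2$, because each part alone must distinguish all the words. We
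use instead a $K_{s-1}$-free graph in which any $s-2$ large sets have a
transversal clique with any prescribed coloring (Section~\ref{sec:host}).

In Sections~\ref{sec:tests}--\ref{sec:host} we assume $r\ge1$ and
$t\ge2r+1$, and we write $\kappa=\kappa(r,t)$. Unless stated otherwise,
implicit constants may depend on all fixed parameters.

\section{Matchings and tests}\label{sec:tests}

A graph $\Gamma$ on $[t]$ is \emph{rich} if $\Gamma-c$ has a matching with
$r$ edges for every $c\in[t]$. A \emph{test} is a partition
$\tau=(S;P_1,\dots,P_m)$ of $[t]$ into nonempty sets such that
\[
|S|+\sum_{i=1}^m\lfloor|P_i|/2\rfloor\le r.
\]
The sets $P_i$ are its \emph{parts}. A graph on $[t]$ \emph{passes} $\tau$ if
it has an edge between two different parts. The \emph{weight} of $\tau$ is
\[
\omega(\tau)=\frac1t\Bigl(\varphi(t-|S|)-\sum_i\varphi(|P_i|)\Bigr)
=\frac1t\sum_i|P_i|\log\frac{t-|S|}{|P_i|}.
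\]

\begin{lemma}\label{lem:tests}
A graph on $[t]$ is rich if and only if it passes every test. The minimum
weight of a test is $\kappa$.
\end{lemma}

\begin{proof}
The Tutte--Berge formula (see \cite{LP}) states that the matching number of a
graph $F$ is the minimum over $U\subseteq V(F)$ of
$|U|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $F-U$.
Suppose $\Gamma-c$ has matching number at most $r-1$, and take a minimizing
$U$ for $F=\Gamma-c$. Then $S=U\cup\{c\}$ and the components of $\Gamma-S$
form a test that $\Gamma$ fails. Conversely, suppose $\Gamma$ fails a test,
and take $c\in S$. Every edge of $\Gamma-c$ meets $S\setminus\{c\}$ or lies
inside a part. So a matching in $\Gamma-c$ has at most
$|S|-1+\sum_i\lfloor|P_i|/2\rfloor\le r-1$ edges.

Now take any test and put $j=r-|S|$, so $0\le j\le r-1$. The function
$\psi(x)=\varphi(2x+1)$ is increasing and convex on $[0,\infty)$, with
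$\psi(0)=0$. It is therefore superadditive, and
\[
\sum_i\varphi(|P_i|)\le\sum_i\psi(\lfloor|P_i|/2\rfloor)\le\psi(j).
\]
Thus $t\,\omega(\tau)\ge\gamma(j)$, where
$\gamma(x)=\varphi(t-r+x)-\varphi(2x+1)$. On $[0,r-1]$ we have
$2x+1<t-r+x$, and hence
\[
\gamma''(x)=\frac1{t-r+x}-\frac4{2x+1}<0.
\]
So $\gamma(j)\ge\min\{\gamma(0),\gamma(r-1)\}=t\kappa$. Both endpoint values
are attained. For $\gamma(0)$, take $|S|=r$ and singleton parts. For
$\gamma(r-1)$, take $|S|=1$, one part of size $2r-1$, and singletons.
\end{proof}

\section{The lower bound}\label{sec:lower}

An edge $vw$ is the \emph{spine of a rainbow $r$-book} if $v$ and $w$ have
common neighbors $z_1,\dots,z_r$ such that the $2r+1$ edges $vw$, $vz_i$,
$wz_i$ have different colors. The next proof is a weighted form of the
Katona--Szemer\'edi argument \cite{KS}, with the splitting by degree used in
\cite{K}.

\begin{proposition}\label{prop:lower}
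Let $G$ be a $t$-colored graph on $n$ vertices. Suppose that every missing
edge, added in any color, is the spine of a rainbow $r$-book. Then
\[
\kappa\,e(G)\ge n\log n-O(n\log\log n),
\]
where the implicit constant depends only on $r$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large and $\kappa\,e(G)\le n\log n$. Since
$\kappa(r,t)\sim\log t$ as $t\to\infty$, the number $\kappa$ is bounded below
by a positive function of $r$. Put $d=\lceil\log^2n\rceil$. Let $A$ be the
set of vertices of degree more than $d$, and let $B$ be the rest. Then
$n':=|B|=n-O(n/\log n)$.

Take a test $(S;P_1,\dots,P_m)$ of weight $\kappa$. Give each color in $S$
cost $0$, and each color in $P_i$ cost $\log((t-|S|)/|P_i|)$. The average
cost of a color is $\kappa$. For $v\in B$, let $\lambda(v)$ be the total cost
of the edges from $v$ to $A$. By averaging over the images of the test under
all permutations of $[t]$, we may choose the test so that
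\[
\sum_{v\in B}\lambda(v)\le\kappa\,e(A,B)\le\kappa\,e(G).
\]

For each $z\in A$ independently, choose a part $P(z)$, taking $P_i$ with
probability $|P_i|/(t-|S|)$. Say that $v\in B$ \emph{survives} if
$\col(vz)\in S\cup P(z)$ for every neighbor $z\in A$ of $v$. This happens
with probability $\exp(-\lambda(v))$.

Suppose that distinct $v,w\in B$ are nonadjacent and have no common neighbor
in $B$. Consider the graph on $[t]$ whose edges are the pairs
$\{\col(vz),\col(wz)\}$ of distinct colors, where $z\in A$ is a common
neighbor. By hypothesis this graph is rich, so it passes our test. Hence for
some $z\in A$ the colors of $vz$ and $wz$ lie in different parts, and $v,w$
cannot both survive.

Any two survivors are therefore at distance at most two in $G[B]$, so there
are always at most $d^2+1$ survivors. Taking expectations and using Jensen's
inequality,
\[
d^2+1\ge\sum_{v\in B}\exp(-\lambda(v))
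\ge n'\exp\bigl(-\kappa\,e(G)/n'\bigr).
\]
Thus
$\kappa\,e(G)\ge n'\log\bigl(n'/(d^2+1)\bigr)=n\log n-O(n\log\log n)$.
\end{proof}

\section{Codes}\label{sec:codes}

For $k$ divisible by $t$, let $T_k\subseteq[t]^k$ be the set of
\emph{balanced} words, in which every letter occurs exactly $k/t$ times. For
words $x,y$, let $\Gamma(x,y)$ be the graph on $[t]$ whose edges are the pairs
$\{x_i,y_i\}$ with $x_i\ne y_i$. If $\cK$ is a set of tests, a
\emph{$\cK$-code} is a set $X\subseteq T_k$ such that $\Gamma(x,y)$ passes
every test in $\cK$ for all distinct $x,y\in X$. Permuting the positions
takes $\cK$-codes to $\cK$-codes.

The next lemma is a quantitative special case of the theorem of Gargano,
K\"orner and Vaccaro \cite{GKV93,GKV94} on capacities of graph families,
which Kor\'andi used for triangles. The argument with walks is a version of
their construction. We give it in full to obtain the error term.

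\begin{lemma}\label{lem:code}
For every nonempty set $\cK$ of tests there is $\delta\in(0,1/2]$ such that,
for all $k$ divisible by $t$, some $\cK$-code $X\subseteq T_k$ satisfies
$\log|X|\ge\kappa k-O(k^{1-\delta})$.
\end{lemma}

\begin{proof}
We use induction on $|\cK|$, and may assume that $k$ is large.

Let $\cK$ consist of one test $\tau=(S;P_1,\dots,P_m)$, and put $p=k/t$. Fix
$p$ positions for each letter of $S$. For every ordered partition of the
other positions into sets of sizes $|P_1|p,\dots,|P_m|p$, choose one balanced
word that has the letters of $P_i$ on the $i$th set. Two of these words have
letters from different parts in some position, so they form a $\cK$-code. By
Stirling's formula, the logarithm of its size is
\[
\log\frac{((t-|S|)p)!}{\prod_i(|P_i|p)!}
=\omega(\tau)k-O(\log k)\ge\kappa k-O(\log k).
\]

Now let $\cK=\cK_1\cup\cK_2$, where the lemma holds for $\cK_1$ and $\cK_2$
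with a common $\delta$. Put $\ell=t\lceil\sqrt k\,\rceil$ and
$L=\lfloor k/\ell\rfloor$. Take a $\cK_1$-code $C_1$ and a $\cK_2$-code $C_2$
in $T_\ell$ of the same size $M$, with
$\log M\ge\kappa\ell-O(\ell^{1-\delta})$.

We define a directed multigraph, with loops allowed, whose vertices are the
$\ell!$ permutations of the positions. These permutations act transitively on
$T_\ell$. So for each $x\in T_\ell$, the sets
\[
\{\pi:x\in\pi C_1\}\qquad\text{and}\qquad\{\pi:x\in\pi C_2\}
\]
both have size $M\,\ell!/|T_\ell|$. Choose a bijection from the first set to
the second, and draw an arc labeled $x$ from each element to its image. After
this is done for all $x$, the arcs leaving a vertex $\pi$ are labeled
bijectively by $\pi C_1$. The arcs entering $\pi$ are labeled bijectively by
$\pi C_2$.

There are $M^L$ walks with $L$ arcs from a fixed vertex, and at least
$M^L/\ell!$ of them end at one common vertex. For each of the latter,
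concatenate the labels and append a fixed balanced word of length $k-L\ell$.
This gives a word in $T_k$.

Consider two of these walks. At the first step where they differ, their arcs
have the same tail $\pi$, so the labels are distinct members of $\pi C_1$. At
the last step where they differ, their arcs have the same head $\pi'$, so the
labels are distinct members of $\pi'C_2$. Hence the words are distinct and
form a $\cK$-code $X$. Finally,
\[
\log|X|\ge L\log M-\ell\log\ell
\ge\kappa k-O(k\ell^{-\delta}+\ell\log\ell)
=\kappa k-O(k^{1-\delta/2}).\qedhere
\]
\end{proof}

We need each test to be passed in many positions. For this we use the greedy
Gilbert--Varshamov bound in the following form, for integers $1\le D\le L$.
\begin{quote}
(GV) A product of $L$ alphabets, each of size $M$, contains at least
$M^{L-D}2^{-L}$ words with pairwise Hamming distance at least $D$.
\end{quote}
Indeed, each chosen word excludes at most $2^LM^D$ words.

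\begin{lemma}\label{lem:robust}
For every $\eta\in(0,1)$ there is $\delta\in(0,1)$ such that the following
holds for all large $k$ divisible by $t$. There is $X\subseteq T_k$ with
$\log|X|\ge\kappa k-O(k^{1-\delta})$ such that, for all distinct $x,y\in X$
and all $c\in[t]$, the set
\[
R(x,y)=\bigl\{(a,b)\in[t]^2:\ (x_i,y_i)=(a,b)
\text{ for at least }k^{1-\eta}\text{ positions }i\bigr\}
\]
contains $r$ pairs whose $2r$ entries are distinct and different from $c$.
\end{lemma}

\begin{proof}
Put $\ell=t\lceil k^{\eta/2}\rceil$, $L=\lfloor k/\ell\rfloor$ and
$D=\lceil t^2k^{1-\eta}\rceil$. Note that $D=o(L)$. Lemma~\ref{lem:code},
applied to the set of all tests, gives a code $C\subseteq T_\ell$ with
$\log|C|\ge\kappa\ell-O(\ell^{1-\delta_0})$. Apply (GV) to $C^L$. Regard the
resulting words as words over $[t]$, and append to each a fixed balanced word
of length $k-L\ell$. This gives $X\subseteq T_k$ with
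\[
\log|X|\ge(L-D)\log|C|-L\log2
\ge\kappa k-O(D\ell+k\ell^{-\delta_0}+L)
=\kappa k-O(k^{1-\eta\delta_0/2}).
\]

Fix distinct $x,y\in X$ and a test. The words differ in at least $D$ blocks.
Each such block has a position $i$ where $x_i$ and $y_i$ lie in different
parts of the test. Some ordered pair of letters occurs in at least
$D/t^2\ge k^{1-\eta}$ of these positions. So the graph with edges
$\{a,b\}$, for $(a,b)\in R(x,y)$ and $a\ne b$, passes every test. By
Lemma~\ref{lem:tests} it is rich.
\end{proof}

\section{The construction}\label{sec:host}

We next build the graph on the set of positions. The method is classical: we
take a random hypergraph with its short cycles removed \cite{EH} and place a
small graph in each hyperedge, as in \cite{NR}.

\begin{lemma}\label{lem:host}
Fix a graph $J$ on $h\ge1$ vertices and integers $g\ge3$ and $t'\ge1$. There
is $\eta\in(0,1)$ such that for all large $k$ some $t'$-colored graph $Q$ on
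$[k]$ has the following properties.
\begin{enumerate}
\item[(i)] Let $\chi$ be a $t'$-coloring of $E(J)$. For $u\in V(J)$ let
$U_u\subseteq[k]$ have size at least $k^{1-\eta}$; these sets may overlap.
Then there is a color-preserving embedding $f$ of $(J,\chi)$ in $Q$ with
$f(u)\in U_u$ for all $u$.
\item[(ii)] Every nonseparable subgraph of $Q$ with at most $g$ vertices is
isomorphic, ignoring colors, to a subgraph of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=1/(2g)$, $\eta=\alpha/(2h)$ and $N=\lceil k^{1+\alpha}\rceil$.
Make $N$ independent \emph{trials}. Each consists of a uniformly random
injection $V(J)\to[k]$ and an independent uniformly random $t'$-coloring of
$E(J)$.

Fix $\chi$ and sets $U_u$ as in (i). A trial has coloring $\chi$ and sends
every $u$ into $U_u$ with probability at least
\[
(t')^{-e(J)}(k^{1-\eta}-h)^hk^{-h}=\Omega(k^{-\alpha/2}).
\]
The number of such trials is binomial with mean $\Omega(k^{1+\alpha/2})$. By
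Chernoff's bound, it is at most $k$ with probability
$\exp(-\Omega(k^{1+\alpha/2}))$. There are at most $(t')^{e(J)}2^{hk}$
choices of $\chi$ and the sets. So with probability $1-o(1)$, every choice is
served by more than $k$ trials.

Form the bipartite incidence graph that joins each trial to the points in its
image. Two given points lie in the image of a given trial with probability at
most $h^2/k^2$. The expected number of cycles of length at most $2g$ in the
incidence graph is therefore at most
\[
\sum_{j=2}^gN^jk^j(h^2/k^2)^j=O(k^{\alpha g})=O(\sqrt k).
\]
With probability $1-o(1)$ there are at most $k$ such cycles.

Fix an outcome with both properties, and delete one trial from each of these
cycles. The images of any two remaining trials share at most one point. Hence
the union $Q$ of the corresponding colored copies of $J$ is well defined, and
each edge of $Q$ belongs to exactly one trial. We deleted at most $k$ trials,
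so (i) holds.

Suppose a cycle of $Q$ of length at most $g$ has edges from more than one
trial. Cut it into maximal paths whose edges belong to a single trial. The
endpoints of these paths, alternating with their trials, form a closed walk
of length at most $2g$ in the remaining incidence graph. The endpoints are
distinct and consecutive trials are distinct, so the walk never backtracks.
It therefore contains a cycle, a contradiction. Thus each cycle of $Q$ of
length at most $g$ belongs to one trial. Any two edges of a $2$-connected
graph lie on a common cycle, so (ii) holds for $2$-connected subgraphs. It is
clear for $K_1$ and $K_2$.
\end{proof}

\begin{proposition}\label{prop:build}
Fix a graph $J$ with at least one vertex, and $g\ge3$. There is $\delta>0$
such that for all large $n$ there is a $t$-colored graph $G_0$ on $n$
vertices, with a vertex partition $A\cup B$, satisfying the following.
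\begin{enumerate}
\item[(P1)] $B$ is independent, and
$|A|\le(\log n)/\kappa+O((\log n)^{1-\delta})$.
\item[(P2)] Every nonseparable subgraph of $G_0[A]$ with at most $g$ vertices
is isomorphic to a subgraph of $J$.
\end{enumerate}
Moreover, for all distinct $v,w\in B$ there is a set of \emph{available}
pairs in $[t]^2$ such that:
\begin{enumerate}
\item[(P3)] For every $c\in[t]$ there are $r$ available pairs whose $2r$
entries are distinct and different from $c$.
\item[(P4)] Every color is the first entry of some available pair, and the
second entry of some available pair.
\item[(P5)] Given any $t$-coloring $\chi$ of $E(J)$ and any available pairs
$(a_u,b_u)$ for $u\in V(J)$, there is a color-preserving embedding $f$ of
$(J,\chi)$ in $G_0[A]$ with $\col(vf(u))=a_u$ and $\col(wf(u))=b_u$ for all
$u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:host} with $t'=t$, and then $\delta$ from
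Lemma~\ref{lem:robust}. We can choose a multiple $k$ of $t$ with
$k=(\log n)/\kappa+O((\log n)^{1-\delta})$ for which Lemma~\ref{lem:robust}
gives $|X|\ge n$. Put the graph $Q$ of Lemma~\ref{lem:host} on $A=[k]$. Let
$B$ be an independent set of $n-k$ further vertices, and assign to them
distinct words $x^v\in X$. Join every $v\in B$ to every $i\in A$ in color
$x^v_i$. Then (P1) and (P2) hold.

The available pairs for $v,w$ are the members of $R(x^v,x^w)$.
Lemma~\ref{lem:robust} gives (P3). Each letter occurs $k/t$ times in each of
the two words, so it is paired with some one letter at least
$k/t^2\ge k^{1-\eta}$ times. This gives (P4). For (P5), apply
Lemma~\ref{lem:host}(i) to the sets
$U_u=\{i:(x^v_i,x^w_i)=(a_u,b_u)\}$.
\end{proof}

As in \cite{K}, it is enough to saturate the pairs inside $B$.

\begin{lemma}\label{lem:complete}
Let $G_0$ be an $\cF$-free $t$-colored graph on $n$ vertices, with a vertex
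partition $A\cup B$ in which $B$ is independent. Suppose that adding any edge
inside $B$ in any color creates a member of $\cF$. Then
$\sat_t(n,\cF)\le|A|n$.
\end{lemma}

\begin{proof}
Add colored edges one at a time, keeping the graph $\cF$-free, until no more
can be added. The final graph is $\cF$-saturated, and all its edges meet $A$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Put $r=r(H)$, and note that $t\ge e(H)\ge2r+1$.

(a) Every edge of a rainbow copy of $H$ is the spine of a rainbow $r$-book.
So Proposition~\ref{prop:lower} applies to every saturated graph.

(b) Let $u_1u_2$ be an edge as in the definition of admissibility. Apply
Proposition~\ref{prop:build} with $J=H-u_1-u_2$ and $g=|V(H)|$. A copy of $H$
in $G_0$ would meet $B$ in an independent set $I$, and then $G_0[A]$ would
contain $H-I$. By admissibility this contradicts (P2). So $G_0$ has no copy
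of $H$.

Fix distinct $v,w\in B$ and a color $c$. Take $r$ pairs as in (P3) and assign
one of them, $(a_u,b_u)$, to each of the $r$ common neighbors $u$ of
$u_1,u_2$. Set
\[
\chi(u_1u_2)=c,\qquad\chi(u_1u)=a_u,\qquad\chi(u_2u)=b_u.
\]
These $2r+1$ colors are distinct. Since $t\ge e(H)$, we can extend $\chi$ to
a rainbow coloring of $H$.

Now use (P4) to assign available pairs to the other vertices $u$ of $J$. If
$u$ is adjacent to $u_1$ but not $u_2$, choose a pair with first entry
$\chi(u_1u)$. If $u$ is adjacent to $u_2$ but not $u_1$, choose a pair with
second entry $\chi(u_2u)$. If $u$ is adjacent to neither, choose any
available pair. Extend the embedding given by (P5) by $u_1\mapsto v$ and
$u_2\mapsto w$. This shows that adding $vw$ in color $c$ creates a rainbow
$H$. Lemma~\ref{lem:complete} and (P1) give the bound.

(c) For $H=K_s$, every $H-I$ contains the nonseparable graph $K_{s-1}$, which
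is not a subgraph of $K_{s-2}$. So $K_s$ is admissible.

Let $H$ be a uniformly random graph on a set $V$ of $h$ vertices. Call
$I\subseteq V$ \emph{small} if $|I|\le3\log h$. By the usual first moment and
Chernoff estimates, with probability $1-o(1)$ every independent set is small
and every two vertices have at least $h/5$ common neighbors. For large $h$ it
follows that $r(H)\ge1$ and that $H-I$ is $2$-connected for every small $I$.

We claim that with probability $1-o(1)$, for every small $I$ the only
embedding of $H-I$ in $H$ as a subgraph is the inclusion. This implies
admissibility. Indeed, for any edge $u_1u_2$ and independent set $I$, the
graph $H-I$ contains $u_1$ or $u_2$, so it has no embedding in $H-u_1-u_2$.

To prove the claim, fix a small $I$ and an injection
$f\colon V\setminus I\to V$ that moves exactly $m\ge1$ vertices. At least
$m(h-|I|-1)/2$ pairs $e\subseteq V\setminus I$ contain a moved vertex. At
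most $m/2$ of them satisfy $f(e)=e$, since $f$ must swap the two vertices of
such a pair. So for large $h$, at least $mh/3$ pairs have $f(e)\ne e$. As $f$
is injective on pairs, each of the sets $\{e,f(e)\}$ meets at most two
others. We can thus select at least $mh/9$ disjoint ones. For each selected
set, independently with probability $1/4$, the pair $e$ is an edge and $f(e)$
is not. Hence $f$ is an embedding with probability at most $(3/4)^{mh/9}$.
The claim fails with probability at most
\[
(h+1)^{3\log h}\sum_{m\ge1}h^{2m}(3/4)^{mh/9}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:H} to $K_s$, which has $r(K_s)=s-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:main}, the bound \eqref{eq:K} is sharp if and only if
\[
\Delta(t):=\varphi(t-1)-\varphi(t-s+2)
=\int_{t-s+2}^{t-1}\log(\eu x)\,dx\ \ge\ \varphi(2s-5).
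\]
The function $\Delta$ is increasing. Put
$\theta=(2s-5)^{2+1/(s-3)}/\eu$, so that
$\varphi(2s-5)=(s-3)\log(\eu\theta)$. The inequality fails for
$t\le\theta+1$ and holds for $t\ge\theta+s-2$. Hence the threshold exists and
equals $\theta+O(s)=(4/\eu+o(1))s^2$. For $s\ge6$ we have
$\theta>(2s-5)^2/3\ge\binom s2$, so $t_0(s)>\binom s2$. The remaining cases
follow from
\begin{align*}
s=4:&\qquad\Delta(11)\approx3.251<\varphi(3)\approx3.296
<\Delta(12)\approx3.351,\\
s=5:&\qquad\Delta(22)\approx7.991<\varphi(5)\approx8.047
<\Delta(23)\approx8.088.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
We have $1\le r\le s-2$. Since
$\binom{s-1}2+2-(2s-3)=(s-3)(s-4)/2\ge0$, we also have
$t\ge q\ge2s-3\ge2r+1$.

\emph{Lower bound.} Let $vw$ be an edge of a $K_s$ with exactly $q$ colors.
Start with the color of $vw$, and go through the other $s-2$ vertices $z$ in
turn, revealing the colors of $vz$ and $wz$. Suppose that $j$ of these
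vertices reveal two new colors. They form a rainbow $j$-book with spine $vw$,
and
\[
q\le1+(s-2)+j+\binom{s-2}2=1+j+\binom{s-1}2.
\]
So $j\ge r$, and Proposition~\ref{prop:lower} applies.

\emph{Upper bound.} Apply Proposition~\ref{prop:build} with $J=K_{s-2}$ and
$g=s$. By (P2), $G_0[A]$ has no $K_{s-1}$, so $G_0$ has no $K_s$. Fix
distinct $v,w\in B$ and a color $c$. Assign the pairs from (P3) to $r$
vertices of $J$. To each remaining vertex in turn, assign an available pair
whose first entry differs from $c$ and from all earlier entries. This is
possible by (P4), since at most $2s-5<t$ colors are excluded. Let $p$ be the
number of distinct colors among $c$ and all the entries. Then
\[
q-\binom{s-2}2=1+2r+(s-2-r)\le p\le2s-3\le q.
\]
So we can color $q-p$ edges of $J$ with distinct colors outside these $p$
colors, and give its other edges color $c$. By (P5), adding $vw$ in color $c$
creates a $K_s$ with exactly $q$ colors. Lemma~\ref{lem:complete} and (P1)
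finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Put $r=s-2$. The lower bound follows from Proposition~\ref{prop:lower}, which
is uniform in $t$. For the upper bound, by passing to subsequences we may
assume that $t$ is constant or tends to infinity. The first case is
Theorem~\ref{thm:main}. So let $t\to\infty$, in which case
$\kappa(r,t)\sim\log t$.

Fix an integer $p>r+1$. Reserve the first $t'=\binom r2+1$ colors. From the
others form $p$ disjoint palettes of size $M=\lfloor(t-t')/p\rfloor$. Let $k$
be the least positive multiple of $p$ with $M^{k-(r+1)k/p}\,2^{-k}\ge n$.
Since $t\to\infty$ and $\log t=o(\log n)$,
\[
k=(1+o(1))\,\frac p{p-r-1}\cdot\frac{\log n}{\log t}\longrightarrow\infty.
\]
Split $A=[k]$ into $p$ equal intervals, and consider words that use the $j$th
palette on the $j$th interval. By (GV) there are $n$ such words with pairwise
distance at least $(r+1)k/p$. On $A$ put the graph $Q$ of
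Lemma~\ref{lem:host} for $J=K_r$, $g=s$ and the $t'$ reserved colors. These
parameters do not depend on $n$. Join an independent set $B$ of $n-k$
vertices to $A$, coloring the edges by distinct words of the code. The
resulting graph has no $K_s$.

Fix distinct $v,w\in B$ and a color $c$. There are at least $r+1$ intervals
in each of which the words of $v$ and $w$ differ in at least $k/p^2$
positions. Otherwise their distance would be less than $rk/p+k/p$. Choose $r$
of these intervals whose palettes avoid $c$, and let $U_1,\dots,U_r$ be the
sets of positions in them where the words differ. For large $n$ we have
$k/p^2\ge k^{1-\eta}$. By Lemma~\ref{lem:host}(i), $Q$ contains a rainbow
$K_r$ with one vertex in each $U_j$, using only reserved colors other than
$c$. Together with the edge $vw$ in color $c$, it spans a rainbow $K_s$.

Lemma~\ref{lem:complete} gives $\rsat_t(n,K_s)\le kn$. Since $p$ can be
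arbitrarily large, the theorem follows.
\end{proof}

\section{Open questions}

For fixed $s$ and $t$, we have shown that
$\rsat_t(n,K_s)-n\log n/\kappa(s-2,t)$ lies between $-O(n\log\log n)$ and
$O(n(\log n)^{1-\delta})$. We do not know its order of magnitude. Also,
admissibility was used in Theorem~\ref{thm:H}(b) only to ensure that $G_0$
has no copy of $H$. We do not know whether the same formula holds for every
$H$ with $r(H)\ge1$, for example for $K_4$ minus an edge.

\end{document}
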